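\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbf G}
\newcommand{\A}{\mathcal A}
\newcommand{\p}{\partial}
\newcommand{\pt}{\mathbf p}
\newcommand{\tM}{\widetilde M}
\newcommand{\Dd}{\dot{\mathcal D}'}
\newcommand{\WF}{\operatorname{WF}}

\begin{document}
\title[Range of the attenuated ray transform]{On the range of the attenuated ray transform for magnetic flows and thermostats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the range of the attenuated ray transform of a simple two-dimensional magnetic system or Gaussian thermostat, both by a boundary operator and by moment conditions. The connection and Higgs field are arbitrary, and the tensor fields may have any order. We also determine all simple flows for which this description is valid, and show that it fails in the presence of interior conjugate points.
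\end{abstract}

\maketitle

\section{Introduction}
\subsection{Magnetic flows and thermostats}
Let $(M,g)$ be a compact connected oriented Riemannian surface with boundary, and let $SM$ be its unit circle bundle. Write $X$ for the geodesic vector field and $V$ for the generator of the rotation of the fibres. A real function $\lambda\in C^\infty(SM)$ defines the vector field
$$
\G=X+\lambda V,
$$
whose flow we denote by $\varphi_t$. The orbits project to the unit speed curves $\gamma_{x,v}$ of geodesic curvature $\lambda(\gamma,\dot\gamma)$, called \emph{$\lambda$-geodesics}.

A function on $SM$ has \emph{degree at most $m$} if it is a trigonometric polynomial of degree at most $m$ on each fibre. Equivalently, it comes from a sum of symmetric tensor fields of orders at most $m$. When $\deg\lambda=0$, the flow is a \emph{magnetic flow} \cite{DPSU}. When $\lambda$ is linear in $v$, it is a \emph{Gaussian thermostat} \cite{AZ}.

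Let $\rho$ be the distance to $\p M$ and $\nu$ the inward unit normal. Put
$$
\p_\pm SM=\{(x,v)\in\p SM:\pm\langle v,\nu\rangle\ge0\},\qquad \p_0SM=\p_+SM\cap\p_-SM.
$$
We always assume that $\p M$ is \emph{strictly convex}, meaning that $\G^2\rho<0$ on $\p_0SM$, and that the flow is \emph{non-trapping}, meaning that every orbit exits in finite time in both directions. Then $SM$ retracts along the flow onto $\p_+SM$, a union of annuli, and so $M$ is a disk. The points $x$ and $\gamma_{x,v}(t_0)$, $t_0\ne0$, are \emph{conjugate} if the map $(t,v)\mapsto\gamma_{x,v}(t)$ is singular at $(t_0,v)$.

\begin{Definition}{\rm
The system $(M,g,\lambda)$ is \emph{simple} if, in addition, it has no conjugate points.}
\end{Definition}

This includes the simple magnetic systems of \cite{AA,DPSU}.

\subsection{Attenuated ray transform for a connection and Higgs field}
A \emph{pair} $(A,\Phi)$ consists of a smooth $\mathfrak{gl}(n,\C)$-valued $1$-form $A$ and a smooth map $\Phi:M\to\mathfrak{gl}(n,\C)$. Neither is required to be skew-Hermitian. Pairs are the same as matrix functions $\A=A+\Phi$ of degree at most one on $SM$. For any smooth matrix function $\A$ on $SM$ we write
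$$
T=T_\A=\G+\A.
$$

\begin{Definition}{\rm
The \emph{attenuated ray transform} of $f\in C^\infty(SM,\C^n)$ is $If=u^f|_{\p_+SM}$, where $Tu^f=-f$ and $u^f|_{\p_-SM}=0$.}
\end{Definition}

\subsection{Structure of the paper}
Ainsworth and Assylbekov \cite{AA} described the range of $I$ for simple magnetic systems and skew-Hermitian pairs. We remove the condition on the pair, find the exact class of simple flows for which such a description holds, and add a characterization by moment conditions. These results are Theorems~\ref{main} and~\ref{converse}. They are stated and compared with earlier work at the end of Section~\ref{2}. In Section~\ref{3} we formulate the underlying result on the transport equation and use it to find the kernel of $I$. That result is proved in Section~\ref{4}. Sections~\ref{5} and~\ref{6} contain the proofs of the two main theorems.

\section{Preliminaries}\label{2}
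\subsection{Scattering relation and scattering data}
The \emph{scattering relation} $\mathcal S:\p_+SM\to\p_-SM$ sends the initial point of an orbit to its end point. The \emph{scattering data} is $C_\A=U|_{\p_-SM}$, where $TU=0$ and $U|_{\p_+SM}=\operatorname{Id}$. As in \cite{AA,PSU2,PU1}, for $w$ on $\p_+SM$ and $a$ on $\p SM$ we set
$$
Qw=\begin{cases}w&\text{on }\p_+SM,\\ C_\A\,(w\circ\mathcal S^{-1})&\text{on }\p_-SM,\end{cases}
\qquad Ba=(C_\A^{-1}a)\circ\mathcal S-a|_{\p_+SM}.
$$
Thus $Qw$ is the boundary value of the solution $w^\sharp$ of $Tw^\sharp=0$, $w^\sharp|_{\p_+SM}=w$. Let $\mathcal S^\infty$ be the space of those $w$ for which $Qw$ is smooth. The kernel of $B$ in $C^\infty(\p SM,\C^n)$ is $Q\mathcal S^\infty$. For $a\in C^\infty(SM,\C^n)$ we abbreviate $B(a|_{\p SM})$ to $Ba$, and then
$$
I(Ta)=Ba.
$$

Extend $g,\lambda,\A$ to a slightly larger disk $\tM$, without introducing new Fourier modes. The extension is non-trapping and strictly convex, and it is simple if $M$ is. The interior of $S\tM$ is a flow box with coordinates $(y,t)$, in which $\G=\p_t$. The fundamental solution $\widetilde U$ of $\tM$ is smooth there and conjugates $T$ to $\p_t$. In particular, $T$ is surjective on $C^\infty(SM,\C^n)$.

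The next lemma goes back to \cite{PU}.

\begin{Lemma}\label{fold}
If $f\in C^\infty(SM,\C^n)$, $a\in C^\infty(\p SM,\C^n)$ and $If=Ba$, then there is $u\in C^\infty(SM,\C^n)$ with $Tu=f$ and $u|_{\p SM}=a$.
\end{Lemma}
\begin{proof}
Subtracting a smooth solution of $Tu=f$, we may assume that $f=0$ and $a=Qw$. The function $w^\sharp$ is smooth off $\p_0SM$. Near a point of $\p_0SM$, the Morse lemma with parameters gives coordinates in which the orbits are the $t$-lines and $\rho=y_1-t^2$. Then $\widetilde U^{-1}a$ is a smooth function of $(t,y_2)$ which is even in $t$. By Whitney's theorem it is a smooth function of $(y_1,y_2)$, so $w^\sharp$ is smooth.
\end{proof}

\subsection{Geometry and Fourier analysis on $SM$}
Choose isothermal coordinates in which $M=\{|z|\le1\}$ and $g=e^{2c}|dz|^2$. Let $\theta$ be the angle of $v$ and put $\omega=e^{i\theta}$. Then $e^cT$ is the Euclidean transport operator with $\A$ replaced by $e^c\A$ and $\lambda$ replaced by $e^c\lambda-\p_1c\sin\theta+\p_2c\cos\theta$. None of the hypotheses or conclusions below is affected by this change. We therefore assume that $g$ is Euclidean, so that
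$$
\G=\omega\p+\omega^{-1}\bar\p+\lambda V,\qquad \p=\p_z,\quad V=\p_\theta.
$$
We expand functions as $u=\sum_ku_k(x)\omega^k$. For $E\subset\mathbb Z$, let $\Pi_E$ be the projection onto the modes in $E$. Let $\Omega_E$ and $\Omega^\p_E$ be its ranges on smooth functions on $SM$ and $\p SM$ respectively. The values may be scalars, vectors or matrices. The \emph{fibrewise Hilbert transform} is $\mathcal H=-i(\Pi_{>0}-\Pi_{<0})$.

\subsection{The transposed equation}
We use the bilinear pairing $\langle u,b\rangle=\int_{SM}u\cdot b\,dx\,d\theta$, and the signed measure $d\mu=\langle v,\nu\rangle\,d\Sigma^2$, where $d\Sigma^2$ is the area form of $\p SM$. The transpose of $T$ is
$$
T^t=-\G-(V\lambda)+\A^\top.
$$
If $b$ is smooth and $T^tb=0$, integration by parts gives
\begin{equation}\label{green}
\int_{\p_+SM}If\cdot b\,d\mu=\langle f,b\rangle,\qquad
\int_{\p_+SM}Ba\cdot b\,d\mu=-\int_{\p SM}a\cdot b\,d\mu.
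\end{equation}
Define
$$
\mathcal N=\Big\{b\in C^\infty(\p SM,\C^n):\int_{\p SM}Qw\cdot b\,d\mu=0\text{ for all }w\in\mathcal S^\infty\Big\}.
$$
This is exactly the space of boundary values of smooth solutions of $T^tb=0$. One inclusion follows from \eqref{green}. For the other, solve $T^tb'=0$ with $b'=b$ on $\p_+SM$. Testing with $w$ supported away from $\p_0SM$ shows that $b'=b$ on $\p_-SM$, and then $b'$ is smooth by Lemma~\ref{fold}. We use the same letter for an element of $\mathcal N$ and for the corresponding solution. Finally, put
$$
\mathcal N^+_m=\mathcal N\cap\Omega^\p_{\ge m+1},\qquad \mathcal N^-_m=\mathcal N\cap\Omega^\p_{\le-m-1}.
$$

\subsection{Range description}
Let $P=B\mathcal HQ$, acting on $\mathcal S^\infty$. The operators $P$ and $B$ and the spaces $\mathcal N_m^\pm$ are determined by $\mathcal S$, $C_\A$ and the metric at boundary points.

\begin{Theorem}\label{main}
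Let $(M,g,\lambda)$ be simple, let $(A,\Phi)$ be any pair, and let $m\ge1$. Suppose that $\deg\lambda\le1$, or that $\deg\lambda\le2$ and $m=1$. Then the following are equivalent for $u\in C^\infty(\p_+SM,\C^n)$.
\begin{itemize}
\item[(i)] $u=If$ for some smooth $f$ of degree at most $m$.
\item[(ii)] $u=Pw+Bp$ for some $w\in\mathcal S^\infty$ and some $p\in C^\infty(\p SM,\C^n)$ of degree at most $m-1$.
\item[(iii)] $u\in B\big(C^\infty(\p SM,\C^n)\big)$, and $\int_{\p_+SM}u\cdot b\,d\mu=0$ for all $b\in\mathcal N_m^+\cup\mathcal N_m^-$.
\end{itemize}
If $\deg\lambda\le1$ and $m=1$, then $p$ can be taken from a fixed finite-dimensional space, which is $\{0\}$ when $n=1$ or $A=0$.
\end{Theorem}

The first condition in (iii) only says that $u$ is the transform of some smooth function on $SM$. The second is an analogue of the Helgason--Ludwig moment conditions. Our other main result shows that the hypotheses are necessary.

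\begin{Theorem}\label{converse}
Let $\lambda\in C^\infty(SM)$ be any real function for which the system is non-trapping and strictly convex.
\begin{itemize}
\item[(a)] Suppose there are two conjugate points which are not both on $\p M$. Then, for every pair and every $m\ge1$, {\rm(i)} does not imply {\rm(ii)}, even modulo a finite-dimensional subspace of $C^\infty(\p_+SM,\C^n)$.
\item[(b)] Suppose the system is simple, and {\rm(i)--(iii)} are equivalent for $m=n=1$ and every pair. Then $\deg\lambda\le2$.
\item[(c)] Suppose the system is simple, $\deg\lambda=2$ and $m\ge2$. Then {\rm(i)} and {\rm(iii)} are not equivalent for the zero pair with $n=1$.
\end{itemize}
\end{Theorem}

So, on a simple system, the description holds for all pairs and $m=1$ if and only if $\deg\lambda\le2$. It holds for all pairs and all $m$ if and only if $\deg\lambda\le1$. We do not know what happens when conjugate points exist but occur only with both points on $\p M$.

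Descriptions of the range by means of $P$ originate with Pestov and Uhlmann \cite{PU1}. For geodesic flows they were extended to unitary connections in \cite{PSU2}, to complex scalar attenuations in \cite{AMU}, and, under an injectivity assumption, to general connections in \cite{MP}. Bohr and Paternain \cite{BP1} constructed matrix holomorphic integrating factors for simple geodesic flows and described the range of the nonlinear transform. The main theorem of \cite{AA} concerns $\deg\lambda=0$, $m=1$ and skew-Hermitian pairs. In place of $Bp$ it has the transform of an $A$-harmonic form, which is defined by an interior problem. For higher order tensors, \cite{AA} uses a separate boundary operator for each group of three modes. Moment conditions were related to $P$ on the Euclidean disk in \cite{Mo}, and on disks of constant curvature in \cite{MM}; see also \cite{Mo2} for magnetic transforms in hyperbolic space. We are not aware of an earlier proof of (iii)$\Rightarrow$(i) for general simple surfaces, even when $\lambda=0$ and $\A=0$.

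The approach of \cite{AA} starts from the injectivity of $I$, which was not known for simple thermostats. We prove injectivity without an energy identity. The obstruction to it is a finite-dimensional module over the algebra of fibrewise holomorphic first integrals. A common eigenvector in this module would be meromorphic, with a compact curve of poles, on the transport twistor space of \cite{BP1,BP2}. That space contains no compact curves. Playing finite-dimensionality against multiplication by holomorphic functions is modelled on Grauert's solution of the Levi problem \cite{Gr}. Theorem~\ref{converse}(a) is related to the cancellation of singularities at conjugate points found in \cite{MSU}.

\section{Injectivity on higher order tensors}\label{3}
The following theorem is proved in Section~\ref{4}. We allow $\A$ to have a mode $2$ in order to cover the transposed equation.

\begin{Theorem}\label{transport}
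Let $(M,g,\lambda)$ be simple, $\deg\lambda\le2$ and $\A\in\Omega_{[-1,2]}$.
\begin{itemize}
\item[(a)] $T\Omega_{\ge0}=\Omega_{\ge-1}$.
\item[(b)] If $u$ is smooth, $Tu\in\Omega_{\ge-1}$ and $u|_{\p SM}\in\Omega^\p_{\ge0}$, then $u\in\Omega_{\ge0}$.
\end{itemize}
\end{Theorem}

To reach other modes we use, as in \cite{AA,PSU2}, the identity
\begin{equation}\label{shift}
\omega^{-k}T_\A\,\omega^k=T_{\A+ik\lambda}.
\end{equation}
If $\A$ is a pair, then so is $\bar\A$. So is $\A+ik\lambda$, provided that $\deg\lambda\le1$ or $k=0$. This gives the following.

\begin{Corollary}\label{shifted}
Let $(M,g,\lambda)$ be simple, $\A$ a pair and $k\in\mathbb Z$. Suppose that $\deg\lambda\le1$, or that $\deg\lambda\le2$ and $k=0$. Then $T\Omega_{\ge k}=\Omega_{\ge k-1}$. Moreover, a smooth $u$ with $Tu\in\Omega_{\ge k-1}$ and $u|_{\p SM}\in\Omega^\p_{\ge k}$ belongs to $\Omega_{\ge k}$. The same statements hold with $\Omega_{\le k}$ and $\Omega_{\le k+1}$ in place of $\Omega_{\ge k}$ and $\Omega_{\ge k-1}$.
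\end{Corollary}

\begin{Theorem}\label{kernel}
Under the hypotheses of Theorem~\ref{main}, let $f$ be smooth of degree at most $m$, with $If=0$. Then $f=Tp$ for a smooth $p$ of degree at most $m-1$ which vanishes on $\p SM$.
\end{Theorem}
\begin{proof}
Lemma~\ref{fold} gives a smooth $p$ with $Tp=f$ and $p|_{\p SM}=0$. By Corollary~\ref{shifted}, $p\in\Omega_{\ge1-m}\cap\Omega_{\le m-1}$.
\end{proof}

For geodesic flows see \cite{PS,PSU,PSU1,SaU}, and \cite{Loc,Two} for recent developments in tensor tomography. For magnetic flows see \cite{Ain,JKR}. For thermostats the result was known for $m=1$ without attenuation \cite{AD}, and under curvature conditions \cite{AR,AZ}. The case of simple Gaussian thermostats is posed as an open problem in \cite{JKR}. Theorem~\ref{kernel} settles it. By the reduction in \cite[Section~1.1]{JKR}, it also follows that $C_\A$ determines a pair up to gauge on every simple system with $\deg\lambda\le2$.

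\section{Surjectivity properties of the transport operator}\label{4}
In the first two subsections $\lambda$ is arbitrary.

\subsection{Jacobi fields and wave packets}\label{4.1}
Let $\psi$ be a real first integral of $\G$, that is, a function of the flow box coordinate $y$. With $X_\perp=[V,X]$, the commutation relations give
\begin{equation}\label{jacobi}
\G V\psi=-X_\perp\psi-(V\lambda)V\psi,\qquad \G X_\perp\psi=(\lambda^2-X_\perp\lambda)V\psi.
\end{equation}
Along an orbit, $J=V\psi$ therefore solves a linear equation of second order. We call its solutions \emph{Jacobi fields}. Every non-zero Jacobi field has the form $J=\eta(V)$, where $\eta=d\psi$ is a null bicharacteristic of $\G$ over the orbit. At a zero of $J$, the kernel of $\eta$ is spanned by $V$ and $\G$. Hence two points are conjugate exactly when a non-zero Jacobi field vanishes at both.

Let $\vartheta=\arg(J'+iJ)$. This angle solves a first order equation that is $\pi$-periodic in $\vartheta$, and it crosses multiples of $\pi$ only upwards. For $\pt\in\p_+SM$, let $\Theta(\pt)$ be the value at the exit time of the solution starting at $0$. The function $\Theta$ is continuous and vanishes on $\p_0SM$. On a simple system $\Theta<\pi$. Taking a small positive initial angle, we see that every orbit of a simple system carries a strictly positive Jacobi field.

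If $\beta$ is smooth and $V\psi>0$ on its support, then for each $k$
\begin{equation}\label{packet}
\Pi_{\le k}(\beta e^{is\psi})=O(s^{-\infty})\quad\text{in }C^\infty,\qquad s\to+\infty.
\end{equation}
This holds on $SM$ and on $\p SM$. It follows by integration by parts in $\theta$, because $V(s\psi-j\theta)\ge c(s+|j|)$ on the support, with $c>0$, when $j\le k$ and $s$ is large.

\subsection{Integration along the flow}
Assume that the system is simple. We write $\Dd$, $\dot H^r$ and $\dot C^\infty$ for the spaces of distributions, $H^r$ functions and smooth functions on $\R^2\times S^1$ with support in $SM$. The first is the dual of $C^\infty(SM,\C^n)$.

Fix $\chi_0\in C_c^\infty(\tM^{\rm int})$ equal to $1$ near $M$. Integrating along the orbit in $S\tM$, define
$$
R_\pm f(\pt)=\widetilde U(\pt)\int_{\pm t>0}(\chi_0\widetilde U^{-1}f)(\varphi_t\pt)\,dt,\qquad L=R_++R_-.
$$
In flow box coordinates these are averages of translations, so they map $\dot H^r$ to $H^r_{\rm loc}$. For $q\in\Dd$ we have
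\begin{equation}\label{R}
TR_\pm q=\mp q,\qquad R_-Tq=q,\qquad LTq=0.
\end{equation}

The next lemma is a one-sided version of \cite[Lemma~B.1]{DPSU}.

\begin{Lemma}\label{psido}
Let $a(x,\theta,t)$ be smooth, with compact support in the set where the $\lambda$-geodesic from $x$ to $\gamma_{x,\theta}(t)$ lies in $\tM^{\rm int}$. Then
$$
\phi\longmapsto\int_{S^1}\int_{\pm t>0}a(x,\theta,t)\,\phi(\gamma_{x,\theta}(t))\,dt\,d\theta
$$
is a classical pseudodifferential operator of order $-1$, with principal symbol
$$
\int_{S^1}a(x,\theta,0)\frac{\pm i}{\xi\cdot v\pm i0}\,d\theta.
$$
The sum of the two symbols is $2\pi\int_{S^1}a(x,\theta,0)\,\delta(\xi\cdot v)\,d\theta$.
\end{Lemma}
\begin{proof}
For $t\ne0$ the map $(\theta,t)\mapsto\gamma_{x,\theta}(t)$ is a local diffeomorphism, so this region contributes a smooth kernel. Near $t=0$ write $\gamma_{x,\theta}(t)=x+re^{i\alpha}$, where $r$ has the sign of $t$. The change of variables $(\theta,t)\mapsto(\alpha,r)$ is smooth. At $t=0$ it has $\alpha=\theta$ and Jacobian one. Taylor expansion in $r$ writes the kernel $K(x,x')$ as an asymptotic sum of terms homogeneous in $x'-x$ of degrees $-1,0,1,\dots$. Thus the operator is classical of order $-1$. The symbol of the leading term is $\int a(x,\theta,0)\int_{\pm r>0}e^{ir\xi\cdot v}\,dr\,d\theta$.
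\end{proof}

\subsection{Finite-dimensionality of the obstruction}
For the rest of this section we assume the hypotheses of Theorem~\ref{transport}. Since $V$ annihilates the zero mode,
\begin{equation}\label{mapping}
T\Omega_{\ge0}\subset\Omega_{\ge-1},\qquad T\Omega_{\le-1}\subset\Omega_{\le1}.
\end{equation}
Put $\A'=V\lambda+2i\lambda-\A^\top$. The mode $-2$ cancels in $V\lambda+2i\lambda$, so $\A'\in\Omega_{[-1,2]}$. Moreover $\A''=\A$ and
\begin{equation}\label{dual}
T_\A^t\,\omega^2=-\omega^2T_{\A'}.
\end{equation}
In particular $T^t$ maps $\Omega_{\ge2}$ to $\Omega_{\ge1}$. The dual of $\Omega_{\ge k}$ is $\Dd_{\le-k}:=\Pi_{\le-k}\Dd$. Hence the transpose of this map is
$$
D=D_\A=\Pi_{\le-2}T:\Dd_{\le-1}\to\Dd_{\le-2}.
$$

\begin{Proposition}\label{fredholm}
\begin{itemize}
\item[(a)] If $q\in\Dd_{\le-1}$ and $Dq\in H^r$, then $q\in H^{r-1}$.
\item[(b)] $\ker D$ is a finite-dimensional subspace of $\dot C^\infty$.
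\item[(c)] The range of $D$ is the annihilator in $\Dd_{\le-2}$ of $\{b\in\Omega_{\ge2}:T^tb=0\}$.
\item[(d)] $T\Omega_{\ge0}$ is closed in $\Omega_{\ge-1}$, and its annihilator is $\omega^2\ker D_{\A'}$.
\end{itemize}
\end{Proposition}

\begin{Proposition}\label{vanishing}
$\ker D=0$.
\end{Proposition}

We first show how the theorem follows from these propositions.

\begin{proof}[Proof of Theorem~\ref{transport}]
Part (a) follows from Proposition~\ref{fredholm}(d) and from Proposition~\ref{vanishing} applied to $\A'$. In part (b), the function $q=\Pi_{<0}u$ vanishes on $\p SM$, and $Tq\in\Omega_{\ge-1}$ by \eqref{mapping}. Its extension by zero therefore lies in $\ker D$, and so $q=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{fredholm}]
Step 1. By \eqref{mapping} we have $Tq=F+f$, where $F=Dq$ and $f$ has degree at most one. Explicitly,
\begin{equation}\label{modes}
\begin{aligned}
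f_1&=(\A_2-i\lambda_2)q_{-1},\\
f_0&=\p q_{-1}+(\A_1-i\lambda_1)q_{-1}+(\A_2-2i\lambda_2)q_{-2}.
\end{aligned}
\end{equation}
By Lemma~\ref{psido}, each map $\phi\mapsto(L(\phi\,\omega^k))_j$ is pseudodifferential of order $-1$. Near $M$ its principal symbol is $\int\omega^{k-j}\delta(\xi\cdot v)\,d\theta$ times the identity matrix. The integral equals $2/|\xi|$ if $j=k$, and $0$ if $|j-k|=1$. Thus the left side of
\begin{equation}\label{normal}
\Pi_{[-1,0]}L(f_{-1}\omega^{-1}+f_0)=-\Pi_{[-1,0]}L(F+f_1\omega),
\end{equation}
an identity which follows from \eqref{R}, is an elliptic system of order $-1$ for $(f_{-1},f_0)$.

Suppose that $F\in H^r$ and $q\in H^l$ with $l\le r-2$. Then $f_1\in H^l$, and \eqref{normal} gives $f_{-1},f_0\in H^l$. By \eqref{modes} and the ellipticity of $\p$, we obtain $q_{-1}\in H^{l+1}$, and hence $f_1\in H^{l+1}$. A second use of \eqref{normal} gives $f_{-1},f_0\in H^{l+1}$. Therefore $q=R_-(F+f)\in H^{l+1}$. Iterating proves (a).

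Step 2. By (a) and the closed graph theorem,
$$
\|q\|_{H^{r-1}}\le C_r\big(\|Dq\|_{H^r}+\|q\|_{H^{r-2}}\big).
$$
Rellich's theorem now gives (b). It also shows that the last term can be omitted when $q$ is $H^{r-1}$-orthogonal to $\ker D$.

Step 3. We use a duality argument of the kind found in \cite{AA,DU,PU}. It rests on two facts about Fr\'echet spaces \cite[IV.6.4, IV.7.7]{Sch}. A subspace of the dual is weak$^*$ closed if its intersection with the polar of every neighbourhood of zero is weak$^*$ closed. A continuous linear map has closed range if and only if its transpose has weak$^*$ closed range.

Each such polar in $\Dd_{\le-2}$ is bounded in some $\dot H^r$. Suppose that a net $Dq_i$ in the polar converges weak$^*$. By Step 2 we may take the $q_i$ bounded in $\dot H^{r-1}$. A subnet converges weakly to some $q$, and the limit of $Dq_i$ is $Dq$. So the range of $D$ is weak$^*$ closed, which proves (c). It also follows that $T^t\Omega_{\ge2}$ is closed in $\Omega_{\ge1}$, with annihilator $\ker D$. Applying this to $\A'$ and using \eqref{dual}, we obtain (d).
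\end{proof}

\subsection{Vanishing of the obstruction}
\begin{proof}[Proof of Proposition~\ref{vanishing}]
We work on $\tM$ and extend the elements of $\ker D$ by zero. Let
$$
\mathcal O=\{h\in C^\infty(S\tM,\C):\G h=0,\ \Pi_{<0}h=0\}.
$$
This is a commutative algebra containing the constants.

Step 1. \emph{For each $\pt\in SM$ there is a sequence $h_s\in\mathcal O$ such that $|h_s(\pt)|\to1$, and $\int k(\theta)h_s(x,\theta)\,d\theta\to0$ for all $x\in M$ and $k\in C^\infty(S^1)$.}

By Section~\ref{4.1}, there are real first integrals $\psi,\chi$ on $S\tM$ with $\chi(\pt)=1$ and $V\psi>0$ on the support of $\chi$. Put $w_s=\chi e^{is\psi}$. By \eqref{packet},
$$
\G\Pi_{\ge0}w_s=-\G\Pi_{<0}w_s\to0\quad\text{in }C^\infty.
$$
The space $\G\Omega_{\ge0}$ is closed, by Proposition~\ref{fredholm}(d) for $\tM$ and zero attenuation. The open mapping theorem provides $r_s\to0$ in $\Omega_{\ge0}$ with $\G r_s=\G\Pi_{\ge0}w_s$. Then $h_s=\Pi_{\ge0}w_s-r_s$ lies in $\mathcal O$, and $h_s-w_s\to0$ in $C^\infty$. Both assertions follow, the second by non-stationary phase.

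Step 2. For $h\in\mathcal O$ and $q\in\ker D$ we have
$$
T\Pi_{<0}(hq)=h\,Tq-T\Pi_{\ge0}(hq)\in\Omega_{\ge-1}.
$$
Thus $q\mapsto\Pi_{<0}(hq)$ preserves $\ker D$. These operators commute, because $\Pi_{<0}(h\Pi_{<0}(h'q))=\Pi_{<0}(hh'q)$.

Suppose that $\ker D\neq0$. Since it is finite-dimensional, there is a common eigenvector $q\ne0$, with eigenvalues $c(h)$. Evaluate $\Pi_{<0}(hq)=c(h)q$ on a non-zero Fourier coefficient of a component of $q$, at some point $x$. This shows that $c(h)=\int k(\theta)h(x,\theta)\,d\theta$ for a fixed smooth $k$. Hence $c(h_s)\to0$ for the sequences of Step 1. The set
$$
\mathfrak m=\{h\in\mathcal O:hq\in\Omega_{\ge0}\}
$$
contains every function $h-c(h)$. It follows that \emph{the elements of $\mathfrak m$ have no common zero on $SM$}.

Step 3. Let $Z=\tM^{\rm int}\times\{|\omega|<1\}$, and extend the elements of $\Omega_{\ge0}$ to $Z$ holomorphically in $\omega$. Since $\deg\lambda\le2$, the function $\ell=i\omega^2\lambda$ is a polynomial in $\omega$. The vector field
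$$
\Xi=\bar\p+\omega^2\p+\ell\,\p_\omega
$$
agrees with $\omega\G$ on $\Omega_{\ge0}$. The fields $\Xi$ and $\p_{\bar\omega}$ commute, and together with their conjugates they form a frame on $Z$. By the Newlander--Nirenberg theorem, they span the bundle $T^{0,1}$ of a complex structure on $Z$. This is the transport twistor space of \cite{BP1,BP2}.

Since $Tq\in\Omega_{\ge-1}$, the matrix
$$
\mathbb A=\omega\begin{pmatrix}\A&-Tq\\0&0\end{pmatrix}
$$
lies in $\Omega_{\ge0}$. The operators $\Xi+\mathbb A$ and $\p_{\bar\omega}$ commute. They therefore make $Z\times\C^{n+1}$ a holomorphic vector bundle \cite[Proposition~I.3.7]{Kb}.

For $h\in\mathfrak m$ let $\sigma_h=(hq,h)$. The equations $\Xi h=0$ and $(\Xi+\mathbb A)\sigma_h=0$ hold for $|\omega|=1$, and hence on $Z$. So $h$ is a holomorphic function and $\sigma_h$ is a holomorphic section. Since $h'\sigma_h=h\sigma_{h'}$, the meromorphic section $\sigma=\sigma_h/h$ does not depend on the choice of a non-zero $h\in\mathfrak m$.

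The polar set $Y$ of $\sigma$ is a closed analytic subset of $Z$, either empty or of pure dimension one. It lies over $M$, because $\sigma=(0,1)$ over the complement of $M$. It is contained in the zero set of each $h\in\mathfrak m$, so by Step 2 it does not accumulate on $SM$. Therefore $Y$ is compact.

Step 4. Consider the exact real $2$-form $\varpi=i(K\,dz\wedge d\bar z+d\omega\wedge d\bar\omega)$, where $K$ is a constant. For $W=a\Xi+b\,\p_{\bar\omega}$,
$$
-i\varpi(\overline W,W)=\big(K(1-|\omega|^4)-|\ell|^2\big)|a|^2+|b|^2.
$$
For large $K$ this is positive definite along the compact set $Y$. Then $\varpi$ is a positive area form on the regular part of $Y$. But $\int_Y\varpi=0$, by Stokes' theorem on the normalization of $Y$. Hence $Y$ is empty.

For $x\in M$, the function $\sigma(x,\cdot)$ is now holomorphic in the unit disk. By Step 2 it extends continuously to the circle, where it equals $(q,1)$. So $q$ has no negative modes, and therefore $q=0$. This is a contradiction.
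\end{proof}

\section{Proof of Theorem~\ref{main}}\label{5}
Set $\mathcal R^+_m=B\Omega^\p_{\ge1-m}$ and $\mathcal R^-_m=B\Omega^\p_{\le m-1}$. We begin with an observation valid for every $\lambda$:
\begin{equation}\label{ii}
u\text{ satisfies (ii)}\iff u\in\mathcal R_m^+\cap\mathcal R_m^-.
\end{equation}
Indeed, since $BQ=0$,
\begin{equation}\label{P}
Pw=-iB(2\Pi_{>0}+\Pi_0)Qw=iB(2\Pi_{<0}+\Pi_0)Qw.
\end{equation}
This gives the forward implication. Conversely, let $u=Ba^+=Ba^-$ with $a^+\in\Omega^\p_{\ge1-m}$ and $a^-\in\Omega^\p_{\le m-1}$. Then $a^+-a^-=Qw$ for some $w\in\mathcal S^\infty$, and
\begin{equation}\label{split}
a^+=\Pi_{>0}Qw+p,\qquad p=\Pi_{\le0}a^++\Pi_{>0}a^-.
\end{equation}
Here $p$ has degree at most $m-1$. By \eqref{P}, $u=P(\frac i2w)+B(p-\frac12\Pi_0Qw)$.

The moment conditions require a lemma, which we prove at the end of the section.

\begin{Lemma}\label{borel}
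Every $a\in C^\infty(\p SM,\C^n)$ can be written as $a'+\tilde a|_{\p SM}$, where $a'\in\Omega^\p_{\ge0}$, $\tilde a\in C^\infty(SM,\C^n)$, and $T\tilde a$ vanishes to infinite order on $\p SM$.
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
(i)$\Rightarrow$(ii). By Corollary~\ref{shifted}, $f=Ta^+=Ta^-$ with $a^+\in\Omega_{\ge1-m}$ and $a^-\in\Omega_{\le m-1}$. Hence $If=Ba^+=Ba^-$, and \eqref{ii} applies.

(ii)$\Rightarrow$(i). Write $u=Ba^+$ with $a^+$ as in \eqref{split}. Extend $p$ smoothly to $SM$, keeping its degree. The function $w^\sharp$ is smooth by Lemma~\ref{fold}. Put
$$
f=T(p+\Pi_{>0}w^\sharp)=T(p-\Pi_{\le0}w^\sharp).
$$
The first expression lies in $\Omega_{\ge-m}$ and the second in $\Omega_{\le m}$. So $f$ has degree at most $m$, and $If=Ba^+=u$.

(ii)$\Rightarrow$(iii). If $a^+\in\Omega^\p_{\ge1-m}$ and $b\in\mathcal N^+_m$, then $\langle v,\nu\rangle\,a^+\cdot b\in\Omega^\p_{\ge1}$. By \eqref{green}, $b$ annihilates $\mathcal R_m^+$. In the same way, $\mathcal N_m^-$ annihilates $\mathcal R_m^-$.

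(iii)$\Rightarrow$(ii). It suffices to show that if $u=Ba$ is annihilated by $\mathcal N^+_m$, then $u\in\mathcal R^+_m$. The statement with minus signs follows by complex conjugation. By \eqref{shift} with $k=1-m$, we may assume that $m=1$.

Decompose $a$ by Lemma~\ref{borel}, and put $F=T\tilde a\in\dot C^\infty$. Then $IF=u-Ba'$ is annihilated by $\mathcal N_1^+$. By \eqref{green}, $\langle F,b\rangle=0$ for all $b\in\Omega_{\ge2}$ with $T^tb=0$. Proposition~\ref{fredholm}(c) gives $q\in\Dd_{\le-1}$ with $Dq=\Pi_{\le-2}F$, and $q\in\dot C^\infty$ by part (a) of that proposition. Thus $F-Tq\in\Omega_{\ge-1}$. By Theorem~\ref{transport}(a), $F-Tq=Ta''$ for some $a''\in\Omega_{\ge0}$. Since $Bq=0$, we obtain
$$
u=Ba'+IF=Ba'+Ba''\in\mathcal R^+_1.
$$

It remains to prove the last assertion, so let $\deg\lambda\le1$. Suppose that $p\in C^\infty(M,\C^n)$ satisfies $(\bar\p+\A_{-1})p=0$. Then $Tp\in\Omega_{\ge0}$, and Corollary~\ref{shifted} gives a solution of $Tq=0$ in $p+\Omega_{\ge1}$. We have $B\mathcal Hq=-iB(q-p)=iBp$, so $Bp$ is in the range of $P$. The same is true if $(\p+\A_1)p=0$.

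Holomorphic vector bundles over an open disk are trivial. Hence the solutions of these two equations have boundary values $G_+H_+$ and $G_-H_-$. Here $G_\pm:M\to GL(n,\C)$ are smooth, and $H_\pm$ are the spaces of smooth boundary values of holomorphic and antiholomorphic $\C^n$-valued functions. Birkhoff's theorem \cite[Theorem~8.1.2]{PrS} gives $G_-^{-1}G_+=\gamma_-\Delta\gamma_+$ on $\p M$, where $\gamma_\pm H_\pm=H_\pm$ and $\Delta=\operatorname{diag}(z^{k_j})$. Therefore
$$
G_+H_++G_-H_-=G_-\gamma_-(\Delta H_++H_-)
$$
has finite codimension in $C^\infty(\p M,\C^n)$, and $p$ may be taken in any fixed complement. If $A=0$, we can take $\Delta=\operatorname{Id}$. If $n=1$, then $\Delta=1$, because $G_\pm$ have winding number zero. In both cases the codimension is zero.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{borel}]
We first find $a'\in\Omega^\p_{\ge0}$ with the same Taylor series as $a$ along $\p_0SM$, by a Borel--Ritt construction. On $\p SM$ put $\zeta=1+\omega^2\bar z^2$. This function vanishes exactly on $\p_0SM$, to first order, and $\operatorname{Re}\zeta\ge0$ for $|\omega|\le1$. So, for $0<\epsilon\le1$,
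$$
\zeta_\epsilon=\frac{\epsilon\zeta}{\epsilon+\zeta}=\zeta+O(\zeta^2)
$$
belongs to $\Omega^\p_{\ge0}$. Its derivatives of order $l$ are $O(\epsilon^{1-l})$. Hence $\|\zeta_\epsilon^j\|_{C^{j-1}}=O(\epsilon)$ for $j\ge1$.

The set $\p_0SM$ has two points in each fibre. We can therefore choose $c_j\in\Omega^\p_{[0,1]}$ inductively so that $a-\sum_{l\le j}c_l\zeta_{\epsilon_l}^l$ vanishes to order $j+1$ on $\p_0SM$. The choice of $c_j$ does not depend on $\epsilon_j$. For $j\ge1$, take $\epsilon_j$ so small that $\|c_j\zeta_{\epsilon_j}^j\|_{C^{j-1}}\le2^{-j}$. The sum $a'=\sum_jc_j\zeta^j_{\epsilon_j}$ has the required property.

Next we solve $T\tilde a=0$ as a formal series $\sum_ja_j\rho^j$ with $a_0=a-a'$. In polar coordinates, $T$ is the sum of $\langle v,\nu\rangle\p_\rho$ and a tangential operator. So $(j+1)\langle v,\nu\rangle a_{j+1}$ must equal a linear differential expression in $a_0,\dots,a_j$. Functions vanishing to infinite order on $\p_0SM$ keep this property under differentiation and under division by $\langle v,\nu\rangle$. Thus the recursion has smooth solutions, and Borel's lemma provides $\tilde a$.
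\end{proof}

\section{Proof of Theorem~\ref{converse}}\label{6}
Consider an orbit through the interior of $SM$ and a real first integral $\psi$. Let $\beta$ be a smooth solution of $T^t\beta=0$, non-zero on the orbit and supported close to it. The wave packets $b_s=\beta e^{is\psi}$, $s\ge1$, solve $T^tb_s=0$.

\subsection{Conjugate points}
\begin{proof}[Proof of Theorem~\ref{converse}(a)]
By Sturm comparison, the hypothesis gives $\Theta>\pi$ somewhere. Since $\p_+SM$ is connected, there is an orbit with $\pi<\Theta<2\pi$. On it, an initial angle slightly less than $\pi$ leads to a final angle in $(2\pi,3\pi)$. So there is a first integral $\psi$ such that $V\psi$ is positive at both ends of the orbit and has exactly two zeros $\pt_1,\pt_2$ on it.

Let $\psi'$ be a first integral vanishing on the orbit, with $d\psi'$ independent of $d\psi$. Then $V\psi'(\pt_j)\ne0$. After adding a suitable multiple of $(\psi')^2$ to $\psi$, we may assume that $V^2\psi(\pt_j)\ne0$ for $j=1,2$.

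Suppose that $I\Omega_{[-1,1]}\subset\mathcal R^+_m+\operatorname{span}(u_1,\dots,u_l)$, with smooth $u_j$. By \eqref{packet} and non-stationary phase,
$$
\epsilon_s=e^{-s}+\big\|\Pi_{\le m-1}(\langle v,\nu\rangle b_s)\big\|_{L^2(\p SM)}+\sum_j\Big|\int_{\p_+SM}u_j\cdot b_s\,d\mu\Big|=O(s^{-\infty}).
$$
By \eqref{green}, $\langle f,b_s\rangle/\epsilon_s$ is bounded in $s$ for each $f\in\Omega_{[-1,1]}$. The Banach--Steinhaus theorem gives $C$ and $N$ such that
\begin{equation}\label{BS}
|\langle f,b_s\rangle|\le C\epsilon_s\|f\|_{C^N},\qquad f\in\Omega_{[-1,1]}.
\end{equation}

Let $x_1\in M^{\rm int}$ be the base point of $\pt_1$. If $\beta$ is supported close enough to the orbit, the only critical points of $\psi(x_1,\cdot)$ in its support are $\pt_1$ and possibly $\pt_2$. Choose a $\C^n$-valued trigonometric polynomial $e(\theta)$ of degree at most one with $e\cdot\beta\ne0$ at $\pt_1$. If $\pt_2$ lies over $x_1$, require also that $e=0$ at $\pt_2$. Take
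$$
f=s^4\phi\big(s^2(x-x_1)\big)e(\theta),\qquad \phi\in C_c^\infty(\R^2),\quad\int\phi=1.
$$
Then $\langle f,b_s\rangle=\int e\cdot b_s(x_1,\theta)\,d\theta+O(s^{-1})$. By stationary phase, its modulus is asymptotic to a positive multiple of $s^{-1/2}$. Since $\|f\|_{C^N}=O(s^{2N+4})$, this contradicts \eqref{BS}. In view of \eqref{ii}, part (a) is proved.
\end{proof}

\subsection{The degree of $\lambda$}
From now on the system is simple and $n=1$. The spaces $\mathcal N_m^\pm$ and the operators $R_\pm$ refer to the zero pair. Let
$$
\mathcal U=\{u\in C^\infty(SM,\C):\G u\in\Omega_{[-1,1]},\ u|_{\p SM}\in\Omega^\p_{\ge0}\}.
$$
We need two lemmas, whose proofs are given afterwards.

\begin{Lemma}\label{many}
Suppose that {\rm(iii)} implies {\rm(i)} for the zero pair and some $m$. Then there is no non-empty open subset of $M$ over which all the solutions $b\in\mathcal N^+_m$ vanish.
\end{Lemma}

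\begin{Lemma}\label{rich}
Suppose that $\G\mathcal U=\Omega_{[-1,1]}$. If $k\in C^\infty(SM,\C)$ satisfies $\int_{S^1}ku\,d\theta=0$ on $M$ for all $u\in\mathcal U$, then $k\in\Omega_{\ge1}$.
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{converse}(b)]
By \eqref{ii} and Lemma~\ref{fold}, the hypothesis has the following consequence. For every scalar pair $\A$ and every $f\in\Omega_{[-1,1]}$, there is a smooth $q$ with $T_\A q=f$ and $q|_{\p SM}\in\Omega^\p_{\ge0}$. Taking $\A=0$, we see that Lemma~\ref{rich} applies.

Now let $u\in\mathcal U$ and take $\A=\G u$. Then $e^uf=\G(e^uq)$, and the boundary value of $e^uq$ is in $\Omega^\p_{\ge0}$. By \eqref{green}, $\langle e^uf,b\rangle=0$ for all $b\in\mathcal N_1^+$. Letting $f$ run over $C^\infty(M)$, we obtain $\int e^ub\,d\theta=0$ on $M$. Replace $u$ by $tu+t'u'$ with $u'\in\mathcal U$, and differentiate at $t=t'=0$. This gives $\int u^lb\,u'\,d\theta=0$ for all $l\ge0$. Hence $u^lb\in\Omega_{\ge1}$ by Lemma~\ref{rich}.

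Fix $x$ and $b$ with $b(x,\cdot)\not\equiv0$. Let $\beta_l$ be the holomorphic extension of $(u^lb)(x,\cdot)$ to the unit disk. Then
$$
|\beta_1/\beta_0|^l\,|\beta_0|=|\beta_l|\le\|u\|_\infty^l\|b\|_\infty\qquad\text{for all }l.
$$
So $\beta_1/\beta_0$ is bounded and holomorphic, and its boundary value is $u(x,\cdot)$ almost everywhere. By Lemma~\ref{many} such points $x$ are dense. We conclude that $\mathcal U\subset\Omega_{\ge0}$.

For $u\in\mathcal U$ it follows that $\lambda Vu=\G u-Xu\in\Omega_{\ge-1}$. Thus
$$
\int V(\omega^2\lambda)\,u\,d\theta=-\int\omega^2\lambda\,Vu\,d\theta=0.
$$
By Lemma~\ref{rich}, $V(\omega^2\lambda)\in\Omega_{\ge1}$, that is, $\lambda\in\Omega_{\ge-2}$. Since $\lambda$ is real, $\deg\lambda\le2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}(c)]
Suppose that (i) and (iii) are equivalent, and let $b\in\mathcal N_m^+$. By \eqref{dual} and Theorem~\ref{transport}(b), $b\in\Omega_{\ge2}$ on $SM$. Since (i) implies (iii) and $m\ge2$, formula \eqref{green} gives $b_2=0$.

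The mode $k-2$ of the equation $Xb+V(\lambda b)=0$ expresses $(k-2)\lambda_{-2}b_k$ linearly in terms of the $b_j$ with $j<k$ and their derivatives. By induction, $b$ vanishes over the non-empty open set $\{\lambda_{-2}\ne0\}$. This contradicts Lemma~\ref{many}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{many}]
Suppose that all $b\in\mathcal N_m^+$ vanish over a closed disk $W\subset M^{\rm int}$. The same is then true of $\mathcal N_m^-=\overline{\mathcal N_m^+}$. By \eqref{green}, $IF$ satisfies (iii) for every smooth $F$ supported over $W$. Hence $IF=If$ for some $f$ of degree at most $m$.

Take wave packets along an orbit through the interior of $W$, with $V\psi>0$ on the support of $\beta$. By \eqref{packet}, $\epsilon_s=e^{-s}+\|\Pi_{\le m}b_s\|_{L^2}$ is $O(s^{-\infty})$. Moreover, $|\langle F,b_s\rangle|=|\langle f,b_s\rangle|\le\epsilon_s\|f\|_{L^2}$. The Banach--Steinhaus theorem gives $|\langle F,b_s\rangle|\le C\epsilon_s\|F\|_{C^N}$ for all such $F$. This fails for $F=\phi\,\overline{b_s}$, where $\phi\ge0$ is supported over $W$ and does not vanish identically on the orbit.
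\end{proof}

\begin{proof}[Proof of Lemma~\ref{rich}]
Write $Ku=\int ku\,d\theta$. We use the standard calculus of wave front sets \cite[Chapter~8]{Ho}.

Step 1. By the open mapping theorem there are $C$ and $N$ such that each $f\in\Omega_{[-1,1]}$ equals $\G u$ for some $u\in\mathcal U$ with $\|u\|_{C^0}\le C\|f\|_{C^N}$. Let $f=\phi(x)\omega^j$, where $j\in\{-1,0\}$ and $\phi\in C^N_c(M^{\rm int})$. Write $\phi$ as a series of smooth functions converging absolutely in $C^N$. Summing the corresponding solutions, we obtain a continuous $u$ such that $\G u=f$, $Ku=0$, and $u|_{\p SM}$ has no negative modes. In particular,
$$
\WF(u|_{\p SM})\subset\{\eta(V)\ge0\}.
$$

Step 2. Fix $x_0\in M^{\rm int}$ and $\xi=(\cos\alpha,\sin\alpha)$. Choose $\phi$ so that $\WF(\phi)$ is the single ray through $(x_0,\xi)$. Then $\WF(f)$ meets the characteristic set of $\G$ only over the points $(x_0,\alpha\pm\pi/2)$. By \eqref{jacobi}, the corresponding Jacobi fields have $J(0)=0$ and $J'(0)=\pm1$. Let $\chi(\theta)$ be smooth, equal to $1$ near $\alpha+\pi/2$ and to $0$ near $\alpha-\pi/2$. Put
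$$
\tilde u=R_-(\chi f)-R_+((1-\chi)f).
$$
Then $\G\tilde u=f$. The singularities of $\tilde u$ propagate forward from the first point and backward from the second. Since there are no conjugate points, they reach $\p SM$ with $J>0$.

Thus $w=u-\tilde u$ is a first integral whose boundary value has wave front set in $\{\eta(V)\ge0\}$ away from $\p_0SM$. On a bicharacteristic in $\WF(w)$ we therefore have $J\ge0$ at both ends. Such a Jacobi field has no interior zero, because it would change sign there and could not vanish again. So $\WF(w)$ avoids $\{\eta(V)=0\}$ in the interior, and $K\tilde u=-Kw$ is smooth in $M^{\rm int}$.

Step 3. By Lemma~\ref{psido}, the map $\phi\mapsto K\tilde u$ is a pseudodifferential operator of order $-1$. Its principal symbol at $(x_0,\xi)$ is
$$
-i\int k\,\omega^j\Big(\frac{\chi}{\xi\cdot v-i0}+\frac{1-\chi}{\xi\cdot v+i0}\Big)\,d\theta.
$$
The expression in parentheses equals
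$$
\frac1{\cos(\theta-\alpha+i0)}=2\sum_{l\ge0}(-1)^le^{i(2l+1)(\theta-\alpha)}.
$$
By Step 2 the operator is not elliptic at $(x_0,\xi)$, so the symbol vanishes. As $\alpha$ is arbitrary, $\int k(x_0,\theta)\,\omega^{j+2l+1}\,d\theta=0$ for all $l\ge0$ and $j\in\{-1,0\}$. These exponents exhaust the non-negative integers, and so $k\in\Omega_{\ge1}$.
\end{proof}

\end{document}
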